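\documentclass[letterpaper,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Dark Matter and Coupling-Independent Baryogenesis from a Visible-Sector Long-Lived Particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a three-field extension of the standard model in which a weak-scale long-lived fermion $N$ dominates the early Universe and generates the baryon asymmetry as it decays. The other two fields are a TeV-scale colored scalar $X$ and a GeV-scale dark matter fermion. If $N$ is a single Majorana fermion, as in the existing model of this kind, CPT forces the electroweak contribution to the asymmetry to vanish. We take $N$ to be a Dirac fermion whose two components couple to different down-type quarks. Its Majorana mass then first arises at two loops, at the same order in the couplings as its off-diagonal decay width. The sizes of the Yukawa couplings cancel, and the asymmetry per decay is $(\pi/72)(m_N/m_X)^4$ times a flavor factor of order one, divided by a squared logarithm. The observed baryon and dark matter abundances are obtained for $m_N/m_X\simeq0.1$--$0.2$. No mass splitting is tuned, and $X$ decays to the long-lived particle more than $90\%$ of the time.
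\end{abstract}
\maketitle

\section{Introduction}

The standard model (SM) explains neither dark matter (DM) nor the baryon asymmetry, and predictions for both depend on how the Universe expanded before big bang nucleosynthesis (BBN). That period need not have been radiation dominated (RD) throughout. A massive species that lives long enough takes over the energy density, and its decay ends the resulting epoch of early matter domination (EMD). This species is usually a modulus or a hidden-sector state~\cite{KSW}, out of reach of the laboratory.

Allahverdi and Osi\'nski showed that it can instead be a weak-scale long-lived particle (LLP) in the visible sector~\cite{VSEMD}. Allahverdi, Loc and Osi\'nski~\cite{ALO} realized this idea with a colored scalar $X$, a Majorana LLP $N$ and a DM fermion $\chi$. In their model the particle that reheats the Universe can also be the main decay product of $X$ at the Large Hadron Collider (LHC). Their baryon asymmetry, however, is taken from the $W$-exchange correction to $N\to qqq$ proposed in~\cite{BMN}, and this contribution vanishes when summed over final states. The cancellation is the Nanopoulos-Weinberg theorem~\cite{NW}, whose consequence for a single Majorana fermion is noted in~\cite{Rompineve,Grojean}. We reproduce the short proof in Appendix~\ref{app:A}.

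Two ways around the theorem are known for singlets that decay to three quarks. One adds a lighter Majorana fermion to the loop~\cite{CI,Grojean,AKM}. The asymmetry is then proportional to its squared coupling, which must be sizable, so that $X$ rarely decays to the LLP. The other uses a nearly degenerate pair whose splitting is a free parameter~\cite{DevM,IMR}. Loops then generate a splitting of their own~\cite{IMN}, and for a three-body decay it is far too large unless it is canceled. We quantify both points in Section~\ref{sec:results}. Colored scalars can also produce DM and the asymmetry through freeze-in or conversion-driven freeze-out~\cite{STS,Belfatto}, but those models have no singlet that drives EMD.

Here we give a model that has neither drawback. We make $N$ a Dirac fermion, let $X$ couple to down-type quarks, and impose a flavor $U(1)$ that the diquark couplings of $X$ break only collectively. The splitting and the off-diagonal width of $N$ then contain the same four couplings, and the baryon number produced per decay is
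\begin{equation}\label{intro}
\epsilon_B\simeq\frac{\pi}{72}\left(\frac{m_N}{m_X}\right)^4\frac{{\rm Im}\,R}{L_{\rm eff}^2}.
\end{equation}
The flavor factor $R$ is complex because the top quark is heavy, and $L_{\rm eff}$ is a renormalization group (RG) logarithm. For the weak-scale and TeV masses that motivate the scenario, Eq.~(\ref{intro}) has the size needed for baryogenesis, however feeble the couplings are.

Several ingredients are borrowed. Baryogenesis from pseudo-Dirac oscillations is due to Ipek and March-Russell~\cite{IMR}, the closest earlier work. Splitting a degenerate pair by RG running, so that some Yukawa couplings cancel from the asymmetry, is the idea of radiative leptogenesis~\cite{Radiative}. Collective breaking comes from little Higgs models~\cite{ACG}, and the top mass was used to distinguish flavors in~\cite{STS}. To our knowledge, the structure that leads to Eq.~(\ref{intro}), and the formula itself, are new.

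Section~\ref{sec:model} defines the model and obtains the two abundances. Section~\ref{sec:results} gives benchmark points and compares the mechanism with the alternatives. Signals are discussed in Section~\ref{sec:signals}, and Section~\ref{sec:concl} concludes. The derivations are collected in the Appendix.

\section{The Model}\label{sec:model}

In terms of left-handed Weyl fermions, the new interactions are
\begin{equation}\label{lagran}
-{\cal L}\supset m_X^2|X|^2+\Big(m_NNN^c+\tfrac12m_\chi\chi\chi+hXNd^c+\tilde hXN^cs^c+h''X\chi b^c+\lambda_{ki}\,\epsilon_{\alpha\beta\gamma}X^{*\alpha}u_k^{c\beta}d_i^{c\gamma}+{\rm h.c.}\Big),
\end{equation}
with $k=u,c,t$ and $i=d,s,b$. The scalar $X$ is a color triplet and weak singlet of charge $-1/3$. The fields $N$, $N^c$ and $\chi$ are singlets, and $r\equiv m_N/m_X\ll1$. We impose lepton number.\footnote{A coupling $XQQ$ is allowed. We omit it because it would only add to the widths $\Gamma_\pm$ below and to the width of $X$.} As in~\cite{RB,ALO}, $m_\chi$ lies within an electron mass of $m_p$, which makes both $\chi$ and the proton stable.

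The flavor structure of Eq.~(\ref{lagran}) follows from a symmetry $U(1)_F$. The fields $N$, $s^c$ and $Q_1$ have charge $+1$, and $N^c$, $d^c$ and $Q_2$ have charge $-1$, in the basis where the down-type Yukawa matrix is diagonal. Our one structural assumption is that, at some scale $\Lambda\gg m_X$, this symmetry is broken only by $\lambda_{ki}$ and by the up-type Yukawa couplings. In particular, $N$ has no Majorana mass at $\Lambda$. Such a mass carries two units of charge, so it needs one of the products
\begin{equation}
\zeta_k\equiv\lambda_{kd}^*\lambda_{ks}.
\end{equation}
The breaking by SM couplings reaches $N$ only through the product $y_dy_s$ and is negligible (Appendix~\ref{app:C}).

The partial widths of $X$ are
\begin{equation}\label{Xdec}
\Gamma_{X\to N}=\frac{|h|^2+|\tilde h|^2}{16\pi}(1-r^2)^2m_X,\qquad
\Gamma_{X\to\bar q\bar q}=\frac{\sum_{ki}|\lambda_{ki}|^2}{8\pi}m_X,\qquad
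\Gamma_{X\to\chi}=\frac{|h''|^2}{16\pi}m_X .
\end{equation}
The particle $N$ decays to three quarks through $h$ and to three antiquarks through $\tilde h$. The respective widths are (Appendix~\ref{app:B})
\begin{eqnarray}
\Gamma_+&=&\Gamma_0|h|^2\sum_kf_k\left(\tfrac32|\lambda_{kd}|^2+|\lambda_{ks}|^2+|\lambda_{kb}|^2\right),\label{Gp}\\
\Gamma_-&=&\Gamma_0|\tilde h|^2\sum_kf_k\left(|\lambda_{kd}|^2+\tfrac32|\lambda_{ks}|^2+|\lambda_{kb}|^2\right),\label{Gm}
\end{eqnarray}
where
\begin{equation}\label{G0}
\Gamma_0=\frac{\xi\,m_N^5}{1024\pi^3m_X^4},\qquad \xi=\left[\frac{\alpha_s(m_N)}{\alpha_s(m_X)}\right]^{4/7}.
\end{equation}
All couplings are evaluated at $m_X$, and $\xi$ is the usual QCD enhancement of a three-quark operator~\cite{AW}. The phase-space factors are $f_u=f_c=1$ and $f_t=f(m_t^2/m_N^2)$, with
\begin{equation}\label{f}
f(x)=1-8x+8x^3-x^4-12x^2\ln x\quad(x<1),\qquad f(x)=0\quad(x\geq1).
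\end{equation}
We write $\Gamma_N=\Gamma_++\Gamma_-$ and $\delta=(\Gamma_+-\Gamma_-)/\Gamma_N$. For $|\tilde h|\ll|h|$ we have $\delta\simeq1$.

The states $N$ and $\bar N$ mix through an effective Hamiltonian $\hat M-\frac i2\hat\Gamma$. Both can decay to $d\,u_k\,s$, with amplitudes proportional to $h\lambda_{ks}$ and $\tilde h\lambda_{kd}$, and both can decay to the conjugate state.\footnote{This is why we change the charge of $X$. With the charge-$2/3$ scalar of~\cite{ALO}, components attached to different up-type quarks decay to different final states and do not interfere.} These common channels give
\begin{equation}\label{G21}
\Gamma_{21}\equiv\langle\bar N|\hat\Gamma|N\rangle=\Gamma_0\,h\tilde h^*\sum_kf_k\zeta_k .
\end{equation}
A one-loop Majorana mass would require $N$ and $N^c$ to couple to the same quark, which $U(1)_F$ forbids. The leading term arises at two loops and is enhanced by a double logarithm (Appendix~\ref{app:C}):
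\begin{equation}\label{M21}
M_{21}\equiv\langle\bar N|\hat M|N\rangle=-\frac{9L_{\rm eff}^2}{(16\pi^2)^2}\,m_N\,h\tilde h^*\sum_k\zeta_k .
\end{equation}
Without QCD running, $L_{\rm eff}$ equals $L\equiv\ln(\Lambda/m_X)$. With it,
\begin{equation}\label{Leff}
L_{\rm eff}^2=\frac{1681}{595\,\beta^2}\left(7U^{10/41}+10U^{-7/41}-17\right),\qquad U=1+\beta L,\qquad \beta=\frac{41\alpha_s(m_X)}{12\pi}.
\end{equation}
The mass splitting is $\Delta m\simeq2|M_{21}|$.

We start from a RD Universe at $T\gtrsim m_X$. Its evolution has three stages.

\vskip 2mm\noindent
{\bf (1)} $T\gtrsim m_X/10$. Gauge interactions keep $X$ in equilibrium. Each channel in Eq.~(\ref{Xdec}) is faster than the Hubble rate $H$ at $T\sim m_X$ if its coupling exceeds about $3\times10^{-7}$. This holds for $h$, $\tilde h$ and $\lambda$, so $N$ and $\bar N$ thermalize and any earlier baryon asymmetry is erased. The coupling $h''$ is much smaller, and $\chi$ freezes in.

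\vskip 2mm\noindent
{\bf (2)} $m_X/10\gtrsim T\gtrsim T_{\rm dom}$. The resonant reaction $Nq\to X^*\to\bar q\bar q$ and its conjugate keep $N$ in equilibrium until $T=m_X/z_f$, with $z_f\simeq20$. Since $m_N/T=rz_f$ then exceeds one, the abundance is reduced below its relativistic value. The frozen yield $Y_f=(n_N+n_{\bar N})/s$ is computed in Appendix~\ref{app:E} and obeys $Y_f\lesssim8\times10^{-3}$. The energy density of $N$ overtakes that of radiation at $T_{\rm dom}=\frac43m_NY_f$, provided that $N$ has not yet decayed.

\vskip 2mm\noindent
{\bf (3)} $T\lesssim T_{\rm dom}$. The decay of $N$ restores RD at $T_{\rm dec}=(90/\pi^2g_{*{\rm dec}})^{1/4}(\Gamma_NM_{\rm P})^{1/2}$, where $M_{\rm P}=2.4\times10^{18}$ GeV. BBN requires $T_{\rm dec}$ to exceed several MeV~\cite{BBN}. The entropy grows by the factor~\cite{ST}
\begin{equation}\label{dil}
D\simeq\left[1+\left(1.42\,\frac{m_NY_f}{T_{\rm dec}}\right)^{4/3}\right]^{3/4},
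\end{equation}
which is the standard interpolation between the limits of small and large dilution.

\vskip 2mm
The DM yield from $X$ and $X^*$ decays takes the freeze-in form~\cite{FIMP}
\begin{equation}\label{DM}
Y_\chi=\frac{405}{4\pi^3g_*D}\,\frac{\Gamma_{X\to\chi}}{H(T=m_X)} .
\end{equation}
The observed value $Y_\chi=4.7\times10^{-10}$~\cite{Planck} is reproduced for
\begin{equation}\label{hpp}
|h''|\simeq4\times10^{-11}\,D^{1/2}\left(\frac{m_X}{1.5~{\rm TeV}}\right)^{1/2}.
\end{equation}
Decays of $N$ to $\chi$ have a branching fraction of order $|h''/\lambda|^2\lesssim10^{-10}$ and add a negligible amount.

Sphalerons and inverse decays are inactive at $T_{\rm dec}\ll m_N$, so the baryon asymmetry is
\begin{equation}\label{YB}
Y_B=\epsilon_B\,Y_f/D,
\end{equation}
where $\epsilon_B$ is the mean baryon number left by one particle of an equal mixture of $N$ and $\bar N$. Appendix~\ref{app:D} gives $\epsilon_B$ for any $\Delta m/\Gamma_N$. For $\Delta m\gg\Gamma_N$ it reduces to
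\begin{equation}\label{epsgen}
\epsilon_B=-\frac{\delta}{2(1-y^2)}\,{\rm Im}\frac{\Gamma_{21}}{M_{21}},\qquad y=\frac{{\rm Re}(M_{21}^*\Gamma_{21})}{|M_{21}|\Gamma_N},
\end{equation}
with $|y|\leq\frac15\sqrt{1-\delta^2}$. Inserting Eqs.~(\ref{G21}) and (\ref{M21}) gives our main result:
\begin{equation}\label{main}
\boxed{\;\epsilon_B=\frac{\pi}{72}\,\frac{\xi\,\delta}{1-y^2}\,\frac{r^4}{L_{\rm eff}^2}\,{\rm Im}\,R,\qquad R=\frac{\zeta_u+\zeta_c+f_t\zeta_t}{\zeta_u+\zeta_c+\zeta_t}.\;}
\end{equation}
The ratio $\Gamma_{21}/M_{21}$ is unchanged when $h$, $\tilde h$ and the matrix $\lambda$ are rescaled independently. The phase has a simple origin. The virtual top quark contributes fully to the mass, while the real top quark contributes only a fraction $f_t$ to the width. With $\zeta_\ell=\zeta_u+\zeta_c$,
\begin{equation}\label{ImR}
{\rm Im}\,R=(1-f_t)\,\frac{{\rm Im}(\zeta_\ell\zeta_t^*)}{|\zeta_\ell+\zeta_t|^2},
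\end{equation}
which is of order one for comparable $\zeta_\ell$ and $\zeta_t$ with generic phases and $m_N$ up to several hundred GeV.

Equation~(\ref{main}) is a leading-logarithmic result. It neglects relative corrections of order $r^2$ and $\alpha_s$, and electroweak and top-Yukawa running at the $10\%$ level. The single-logarithmic term is equivalent to rescaling $\Lambda$ by a factor of order one. A factor of $e$ in $\Lambda$ changes $\epsilon_B$ by about $25\%$ for $\Lambda=10^3m_X$, and by less for larger $\Lambda$.

\section{Results}\label{sec:results}

We fix $m_X=1.5$ TeV and choose couplings that lie within one order of magnitude of each other:
\begin{equation}\label{bench}
|\lambda_{cd}|=|\lambda_{cs}|=|\lambda_{td}|=|\lambda_{ts}|=|\tilde h|\equiv\lambda,\qquad |h|=10\lambda,\qquad \zeta_t=-i\zeta_c,
\end{equation}
with the other $\lambda_{ki}$ zero. Then $\delta=0.98$, $|y|<0.04$, ${\rm Im}\,R=(1-f_t)/2$ and $\Gamma_N=252.5\,(1+f_t)\Gamma_0\lambda^4$. The asymmetry $\epsilon_B$ is fixed by the masses and $\Lambda$, and $\lambda$ enters $Y_B$ only through $Y_f$ and $D$. Table~\ref{tab} lists three points that give the observed $Y_B=8.7\times10^{-11}$~\cite{Planck} and the observed DM abundance.

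\begin{table}[ht]
\begin{tabular}{l|ccc}
\hline\hline
 & I & II & III\\ \hline
$m_N$ (GeV) & 150 & 300 & 300\\
$\Lambda$ (GeV) & $1.5\times10^6$ & $1.5\times10^6$ & $10^{10}$\\
$L_{\rm eff}^2$ & 29 & 29 & 97\\
$\xi$ & 1.16 & 1.10 & 1.10\\
$f_t$ & 0 & 0.083 & 0.083\\
$\epsilon_B$ & $8.6\times10^{-8}$ & $1.2\times10^{-6}$ & $3.6\times10^{-7}$\\ \hline
$\lambda$ & $1.4\times10^{-4}$ & $1.8\times10^{-5}$ & $3.7\times10^{-5}$\\
$z_f$ & 23.1 & 19.7 & 21.6\\
$Y_f$ & $3.9\times10^{-3}$ & $1.2\times10^{-3}$ & $9.5\times10^{-4}$\\
$D$ & 3.9 & 17 & 3.9\\
$T_{\rm dec}$ (MeV) & 250 & 31 & 120\\
$g_{*{\rm dec}}$ & 47 & 13 & 20\\
$c\tau_N$ (km) & 3.5 & 410 & 23\\
$\Delta m/\Gamma_N$ & $3\times10^5$ & $2\times10^4$ & $7\times10^4$\\
$|h''|$ & $8\times10^{-11}$ & $1.7\times10^{-10}$ & $8\times10^{-11}$\\
\hline\hline
\end{tabular}
\caption{Benchmark points for $m_X=1.5$ TeV, evaluated from the analytic expressions in the text. We use $m_t=173$ GeV, $\alpha_s(m_X)=0.085$ and the $g_*(T)$ of~\cite{Borsanyi}. Two digits are shown so that the arithmetic can be checked. The theoretical uncertainty of $Y_B$ is several tens of percent.}
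\label{tab}
\end{table}

At all three points $N$ comes to dominate the energy density, briefly for I and III, and decays well before BBN. The splitting exceeds the width by four to five orders of magnitude, so no resonance condition is involved. The mechanism remains efficient even for $\Lambda=M_{\rm P}$. There $L_{\rm eff}^2\simeq255$, and $m_N=300$ GeV gives $\epsilon_B=1.4\times10^{-7}$. The asymmetry then peaks at $Y_B\simeq7\times10^{-11}$ near $\lambda=10^{-4}$. This agrees with observation within our accuracy, although it leaves no room for EMD.

Because the couplings cancel, baryogenesis constrains the spectrum directly. Suppose that the light and top contributions to $M_{21}$ do not interfere destructively, ${\rm Re}(\zeta_\ell\zeta_t^*)\geq0$. Then $|\zeta_\ell+\zeta_t|^2\geq2|\zeta_\ell\zeta_t|$, and Eq.~(\ref{ImR}) gives $|{\rm Im}\,R|\leq1/2$. Using also $|\delta|\leq1-y^2$, $\xi\lesssim1.2$ and $Y_f\lesssim8\times10^{-3}$, we find
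\begin{equation}\label{massbound}
|Y_B|\lesssim2.1\times10^{-4}\,\frac{r^4}{L_{\rm eff}^2}\qquad\Longrightarrow\qquad m_X\lesssim\frac{39\,m_N}{\sqrt{L_{\rm eff}}}.
\end{equation}
This means $m_X\lesssim17m_N$ for $\Lambda=10^3m_X$ and $m_X\lesssim10m_N$ for $\Lambda=M_{\rm P}$. A weak-scale LLP therefore requires a colored scalar at a few TeV or below. For $D\gg1$, $Y_f$ drops out of Eq.~(\ref{YB}), and with $\delta\simeq1$ the decay temperature is predicted:
\begin{equation}\label{Tpred}
T_{\rm dec}\simeq1.42\,m_N\frac{Y_B}{\epsilon_B}\simeq2.5\times10^{-9}\,m_N\,\frac{L_{\rm eff}^2}{r^4\,{\rm Im}\,R}.
\end{equation}
The lifetime thus scales as $\tau_N\propto({\rm Im}\,R)^2m_N^6/(m_X^8L_{\rm eff}^4)$.

We now compare with the two known mechanisms, using order-of-magnitude estimates at $m_N=150$ GeV and $r=0.1$. In either case a thermal parent needs $\epsilon_B\gtrsim10^{-8}$. EMD needs $T_{\rm dec}\lesssim1$ GeV, so the product of couplings in any open three-body channel must be below about $10^{-6}$.

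With a lighter Majorana partner of coupling $h_2$, the asymmetry is $\epsilon_B\lesssim h_2^2r^2/20\pi$~\cite{CI}, which requires $h_2\gtrsim10^{-2}$. The decay of $N$ to that partner then requires $h\lesssim10^{-4}$. Hence the branching fraction of $X$ to the LLP is at most $h^2/h_2^2\sim10^{-4}$.

With a pseudo-Dirac pair and generic flavor couplings, Eq.~(\ref{RGM}) gives a one-loop mass $|M_{21}|\sim3m_N|h\tilde h|L/16\pi^2$. Equation~(\ref{epsgen}) then yields $\epsilon_B\sim\lambda^2r^4/(384\pi L)$. If $X$ is to decay mainly to the LLP, we need $\lambda\lesssim h$, so $\lambda^2\lesssim10^{-6}$ and $\epsilon_B\lesssim10^{-14}$. A bare Majorana mass must then cancel the loop to about one part in $10^6$.

The present model needs no such cancellation, and Eq.~(\ref{bench}) gives ${\rm Br}(X\to N+{\rm jet})\simeq92\%$.

\section{Experimental Signals of the Model}\label{sec:signals}

\noindent{\it LLP searches -} The scalar $X$ is pair produced by QCD and decays promptly to a jet and $N$. In most events $N$ leaves the detector, so the main signal is jets plus missing energy. The Run-2 limit on a single squark with this decay is about $1.2$ TeV~\cite{ATLAS}, below our benchmark mass. With a typical boost of $m_X/2m_N$, the decay lengths at points I, II and III are about $2\times10^4$, $10^6$ and $6\times10^4$ m. These lie in the range found in~\cite{ALO} and considered for surface detectors such as MATHUSLA~\cite{MAT}. Displaced decays will nevertheless be rare, and we make no claim about detector sensitivity. If they are observed, Eq.~(\ref{Tpred}) provides a test that relates the lifetime to the two masses.

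\vskip 2mm\noindent
{\it Low-energy processes -} Exchange of $N$ generates $\Delta B=2$ operators proportional to $h\tilde h$. Each contains the strange quark attached to $N^c$. Unlike the model of~\cite{ALO}, ours therefore has no natural prospect of observable $n$-$\bar n$ oscillation. The leading $\Delta B=2$ signal is instead dinucleon decay into kaons, which arises at tree level if the $\lambda_{ui}$ are nonzero. For $|\lambda_{ui}|=\lambda$ at point I, the operator coefficient is
\begin{equation}
\frac{|h\tilde h|\lambda^2}{m_Nm_X^4}\simeq5\times10^{-30}~{\rm GeV}^{-5}\simeq(7\times10^5~{\rm GeV})^{-5}.
\end{equation}
This is about 200 times below the value allowed by the $pp\to K^+K^+$ limit used in~\cite{ALO}. The corresponding scale is also above the $4\times10^5$ GeV probed by $n$-$\bar n$ searches~\cite{Grojean}. The contribution to kaon mixing is of order $|\sum_k\zeta_k|^2/16\pi^2m_X^2\lesssim10^{-23}~{\rm GeV}^{-2}$, which is negligible. The tiny value of $h''$ puts $\chi$ beyond direct and indirect detection.

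\section{Conclusion}\label{sec:concl}

We have constructed a model in which one visible-sector LLP drives EMD, generates the baryon asymmetry, and is the main decay product of a TeV-scale colored scalar that also produces DM. A single Majorana LLP cannot generate the asymmetry through electroweak loops. A Dirac LLP can generate it without tuning if a flavor symmetry delays its Majorana mass to two loops. The Yukawa couplings then cancel, and the asymmetry is set by $(m_N/m_X)^4$, a logarithm and a flavor phase. This bounds $m_X/m_N$ and ties the lifetime of $N$ to the two masses.

The cost is one more Weyl fermion than in~\cite{ALO} and the $U(1)_F$ boundary condition. The DM abundance is still fitted by a small coupling. The asymmetry per decay is computed at leading-logarithmic order, and the cosmology with the usual analytic approximations. A momentum-dependent treatment of freeze-out and a detector-level study of the LHC signal would be the natural next steps.

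\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{CPT and the Decay Matrix}\label{app:A}

Write the Hamiltonian as $H_0+H'$, where $H'$ contains the Yukawa couplings of $N$ and we drop $h''$. The part $H_0$ contains all SM interactions and the diquark couplings. It conserves baryon number if $X$ is assigned $B=-2/3$. Let $P_\pm$ project on $B=\pm1$. To second order in $H'$ and to all orders in $H_0$, the decay matrices into the two sectors are
\begin{equation}
\Gamma^{(\pm)}_{IJ}=2\pi\,\langle I|H'P_\pm\,\delta(m_N-H_0)\,H'|J\rangle .
\end{equation}
By rotational invariance they do not depend on the spin of the parent. The CPT operator $\Theta$ is antiunitary, commutes with $H_0$ and $H'$, and exchanges $P_+$ and $P_-$. Therefore
\begin{equation}\label{CPT}
\Gamma^{(-)}_{IJ}=\Gamma^{(+)}_{\bar J\bar I},
\end{equation}
where a bar denotes the antiparticle.

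For a single Majorana fermion, $\bar I=I$ and $\Gamma^{(+)}=\Gamma^{(-)}$. The $W$-exchange asymmetries of individual flavor channels thus sum to zero~\cite{NW,Rompineve}. It has been argued that a parent without definite baryon number escapes this conclusion~\cite{BDFM}, but the proof assigns no baryon number to the parent. A net asymmetry requires a rescattering that changes $B$. In the notation of~\cite{ALO}, this costs an extra factor of $(hh')^2\lesssim10^{-10}$ or $h''^2$ before loop suppression, far below the required $10^{-8}$.

For a Dirac fermion, Eq.~(\ref{CPT}) says that the off-diagonal elements of $\Gamma^{(+)}$ and $\Gamma^{(-)}$ are equal and that the diagonal ones are exchanged. In the basis $(N,\bar N)$,
\begin{equation}\label{diff}
\Gamma^{(+)}-\Gamma^{(-)}=\delta\,\Gamma_N\,\sigma_3,\qquad \hat\Gamma_{11}=\hat\Gamma_{22}=\Gamma_N .
\end{equation}

\subsection{Three-Body Widths}\label{app:B}

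Integrating out $X$ gives
\begin{equation}
{\cal L}_{\rm eff}=\frac{\lambda_{ki}}{m_X^2}\,\epsilon_{\alpha\beta\gamma}\left[h\,(Nd^{c\alpha})+\tilde h\,(N^cs^{c\alpha})\right](u_k^{c\beta}d_i^{c\gamma})+{\rm h.c.}
\end{equation}
For three distinct quarks and a coefficient $C$, the spin-averaged squared amplitude is $6\times2|C|^2(P\cdot p_1)(p_2\cdot p_3)$, where 6 is the color factor. The muon-decay integral gives the width $|C|^2m_N^5f_k/1024\pi^3$.

The interference in the channel $d\,u_k\,s$ follows from a Fierz identity. Let $\psi$ stand for $N$ or $N^c$, which annihilate $N$ and $\bar N$ with the same spinor. With the color indices of $d^c$, $u_k^c$ and $s^c$ held fixed, define
\begin{equation}
T_1=(\psi d^c)(u^c_ks^c),\qquad T_2=(\psi u^c_k)(s^cd^c),\qquad T_3=(\psi s^c)(d^cu^c_k),\qquad T_1+T_2+T_3=0 .
\end{equation}
The operator for $N$ decay is $h\lambda_{ks}T_1$. The operator for $\bar N$ decay is $-\tilde h\lambda_{kd}T_3$, where the sign comes from the color tensor.

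The three structures have equal integrated norms, even for a massive $u_k$. To see this, set $m_N=1$ and $x=m_{u_k}^2$. Let $E$ be the energy of $u_k$, and let $q=P-p_{u_k}$. Integration over the massless pair gives $p_d^\mu p_s^\nu\to q^2g^{\mu\nu}+2q^\mu q^\nu$ up to a constant. Hence $|T_1|^2$ and $|T_3|^2$ become $q^2E+2(1-E)(E-x)$, and $|T_2|^2$ becomes $6q^2E$. Their difference, multiplied by the measure, is
\begin{equation}
\sqrt{E^2-x}\,\left[8E^2-3(1+x)E-2x\right]=\frac{d}{dE}\left[(E^2-x)^{3/2}(2E-1-x)\right].
\end{equation}
This integrates to zero between $E=\sqrt x$ and $E=(1+x)/2$.

In units of the common norm, the Fierz identity now gives ${\rm Re}\langle T_3,T_1\rangle=-1/2$. The imaginary part is proportional to $\epsilon_{\mu\nu\rho\sigma}P^\mu p_d^\nu p_{u}^\rho p_s^\sigma$ and vanishes by momentum conservation. The $B=+1$ states therefore contribute $\frac12\Gamma_0h\tilde h^*\sum_kf_k\zeta_k$ to $\Gamma_{21}$. By Eq.~(\ref{CPT}) the $B=-1$ states contribute the same amount, which gives Eq.~(\ref{G21}). For two identical down-type quarks the width is multiplied by $\frac12\|T_1-T_3\|^2=\frac32$, which gives Eqs.~(\ref{Gp}) and (\ref{Gm}).

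Finally, let $a=\sum_kf_k|\lambda_{kd}|^2$ and $b=\sum_kf_k|\lambda_{ks}|^2$. We have $|\sum_kf_k\zeta_k|^2\leq ab$ and $(\frac32a+b)(a+\frac32b)\geq\frac{25}4ab$. It follows that
\begin{equation}
|\Gamma_{21}|\leq\tfrac25\sqrt{\Gamma_+\Gamma_-}=\tfrac15\Gamma_N\sqrt{1-\delta^2}.
\end{equation}
This is the bound on $y$ quoted in the text, and it implies $|\delta|\leq1-y^2$.

\subsection{Radiative Mass Splitting}\label{app:C}

Write the singlet terms in $-{\cal L}$ as $h_{Ii}XN_Id_i^c+\frac12{\cal M}_{IJ}N_IN_J$, with $N_1=N$ and $N_2=N^c$. Let $t=\ln(\mu/m_X)$. For Weyl fermions coupled to real scalars, the one-loop equation for the Yukawa matrices is~\cite{MV}
\begin{equation}
16\pi^2\frac{dY^a}{dt}=\tfrac12\left(Y^bY^{b\dagger}Y^a+Y^aY^{b\dagger}Y^b\right)+2Y^bY^{a\dagger}Y^b+Y^b\,{\rm Re\,Tr}(Y^{b\dagger}Y^a)-3g_s^2\{C_2,Y^a\}.
\end{equation}
Two terms change the flavor of the quark in $h_{Ii}$, and both are proportional to $h_{Ij}(\lambda^\dagger\lambda)_{ji}$. The wave-function term has color factor $\frac12\epsilon_{\alpha\rho\sigma}\epsilon_{\beta\rho\sigma}=\delta_{\alpha\beta}$. In the vertex term, $N$ emits a scalar that is absorbed at a diquark vertex, and the color factor is $2\epsilon_{\alpha\rho\sigma}\epsilon_{\sigma\rho\beta}=-4\delta_{\alpha\beta}$. Dropping small terms that preserve $U(1)_F$, we obtain
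\begin{equation}\label{RGh}
16\pi^2\frac{dh_{Ii}}{dt}=-4g_s^2h_{Ii}-3h_{Ij}(\lambda^\dagger\lambda)_{ji},\qquad 16\pi^2\frac{d\lambda_{ki}}{dt}=-8g_s^2\lambda_{ki}.
\end{equation}
At one loop the mass matrix runs only through the singlet wave functions. With $K_{IJ}=\sum_ih_{Ii}h_{Ji}^*$,
\begin{equation}\label{RGM}
16\pi^2\frac{d{\cal M}}{dt}=\tfrac32\left(K{\cal M}+{\cal M}K^T\right),\qquad\text{so}\qquad 16\pi^2\frac{d{\cal M}_{11}}{dt}=3m_NK_{12},\quad {\cal M}_{22}={\cal M}_{11}^* .
\end{equation}
The boundary conditions are $K_{12}={\cal M}_{11}=0$ at $t=L$.

Including $X$, the one-loop QCD coefficient is $41/6$, so $\alpha_s\propto1/u$ with $u=1+\beta t$. Equation~(\ref{RGh}) then gives $h\tilde h^*\propto u^{-24/41}$ and $\zeta_k\propto u^{-48/41}$. To first order in $\zeta_k$ it also gives
\begin{equation}
16\pi^2\frac{dK_{12}}{dt}=-8g_s^2K_{12}-6\,h(t)\tilde h^*(t)\sum_k\zeta_k(t).
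\end{equation}
In terms of the couplings at $m_X$, the solution is
\begin{equation}\label{K12}
K_{12}(t)=\frac{6h\tilde h^*\sum_k\zeta_k}{16\pi^2}\;u(t)^{-24/41}\int_t^Ldt'\,u(t')^{-48/41}.
\end{equation}
The mixing element is $M_{21}=({\cal M}_{11}+{\cal M}_{22}^*)/2={\cal M}_{11}$, evaluated at $t=0$. Integrating Eq.~(\ref{RGM}) gives Eq.~(\ref{M21}) with
\begin{equation}
L_{\rm eff}^2=2\int_0^Ldt\,u(t)^{-24/41}\int_t^Ldt'\,u(t')^{-48/41}.
\end{equation}
These elementary integrals give Eq.~(\ref{Leff}), which tends to $L^2$ as $\beta\to0$. Contributions from scales below $m_X$ are suppressed by $m_N^2/m_X^2$ or $m_t^2/m_X^2$.

The SM adds a term $h_{Ij}(Y_d^\dagger Y_d)_{ji}$ to Eq.~(\ref{RGh}). Its $ds$ element vanishes at $\Lambda$ and runs to about $3y_dy_sy_t^2|V_{td}V_{ts}|L/16\pi^2\lesssim10^{-12}$. This is below $0.1\%$ of $3|\sum_k\zeta_k|$ at all three benchmark points.

\subsection{Time-Integrated Asymmetry}\label{app:D}

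In proper time, the density matrix of the $N$-$\bar N$ system obeys $\dot\rho=-i[\hat M,\rho]-\frac12\{\hat\Gamma,\rho\}$, with $\rho(0)=\frac12$. Its time integral $\Sigma=\int_0^\infty\rho\,dt$ therefore satisfies
\begin{equation}
\tfrac12=i[\hat M,\Sigma]+\tfrac12\{\hat\Gamma,\Sigma\}.
\end{equation}
Choose the phase of $\bar N$ so that $M_{21}=m>0$, and write $\Gamma_{21}=\Gamma_x+i\Gamma_y$ and $\Sigma=\frac12(s_0+\bm s\cdot\bm\sigma)$. The four components of this equation are
\begin{eqnarray}
&&\Gamma_Ns_0+\Gamma_xs_1+\Gamma_ys_2=1,\qquad \Gamma_Ns_1+\Gamma_xs_0=0,\nonumber\\
&&\Gamma_Ns_2+\Gamma_ys_0+2ms_3=0,\qquad \Gamma_Ns_3-2ms_2=0 .
\end{eqnarray}
The last two give $s_3=-2m\Gamma_ys_0/(\Gamma_N^2+4m^2)$, and the first two then fix $s_0$. By Eq.~(\ref{diff}), $\epsilon_B={\rm Tr}[(\Gamma^{(+)}-\Gamma^{(-)})\Sigma]=\delta\,\Gamma_Ns_3$. In a form that does not depend on the phase convention,
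\begin{equation}
\epsilon_B=\frac{-2\delta\,\Gamma_N^2\,{\rm Im}(M_{21}^*\Gamma_{21})}{\Gamma_N^4+\Gamma_N^2\left(4|M_{21}|^2-|\Gamma_{21}|^2\right)-4\left[{\rm Re}(M_{21}^*\Gamma_{21})\right]^2}.
\end{equation}
For $|M_{21}|\gg\Gamma_N$ this is Eq.~(\ref{epsgen}). For $|\Gamma_{21}|\ll\Gamma_N$ it reproduces the approximate formula of~\cite{IMR}.

\subsection{Freeze-Out and Plasma Effects}\label{app:E}

Let $z=m_X/T$ and $G(x)=x^2K_2(x)/2$, where $K_n$ are Bessel functions. Assuming kinetic equilibrium, the resonant reaction gives
\begin{equation}
\frac{dY}{dz}=-W\,(Y-Y_{\rm eq}),\qquad Y_{\rm eq}=\frac{90\,G(rz)}{\pi^4g_*},\qquad W=\frac34\,\frac{\Gamma_{\rm eff}}{H(T=m_X)}\,\frac{z^3K_1(z)}{G(rz)},
\end{equation}
where $\Gamma_{\rm eff}^{-1}=\Gamma_{X\to N}^{-1}+\Gamma_{X\to\bar q\bar q}^{-1}$ and $g_*\simeq100$. With $\tau(z)=\int_z^\infty W\,dz'$, the solution is $Y_f=\int_0^\infty d\tau\,e^{-\tau}Y_{\rm eq}$.

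Define $z_f$ by $\tau(z_f)=1$. Near this point both $W$ and $Y_{\rm eq}$ are close to exponentials in $z$, with slopes $-\omega$ and $-\nu$ given by
\begin{equation}
\nu=r\,\frac{K_1(rz_f)}{K_2(rz_f)},\qquad \omega\simeq1-\frac{5}{2z_f}-\nu .
\end{equation}
Thus $W(z_f)\simeq\omega$ and $Y_f\simeq\Gamma_E(1+\nu/\omega)\,Y_{\rm eq}(z_f)$, where $\Gamma_E$ is the Euler gamma function. These relations give the entries in Table~\ref{tab}. The resonant reaction acts mainly on fast particles, so assuming kinetic equilibrium tends to overstate the depletion. The relativistic value $0.83/g_*\simeq8\times10^{-3}$ is an upper limit in any case, and for $D\gg1$ the asymmetry is insensitive to $Y_f$.

The remaining effects are small, and we estimate them by power counting.

$\bullet$ {\bf Other depletion channels.} Annihilation of $N\bar N$ has $\sigma v\sim3|h|^4m_N^2/32\pi m_X^4$. At freeze-out its rate is at most about $1\%$ of $H$. Off-shell $Nq\to\bar q\bar q$ and coannihilation with $X$ are smaller still.

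$\bullet$ {\bf The plasma during decay.} Forward scattering shifts the energies by at most about $|h|^2(m_NT^4/m_X^4+n_B/m_X^2)$. This is well below $\Delta m$ for $T\lesssim T_{\rm dom}$. The incoherent scattering rate, of order $|h|^4T^5/m_X^4$, is far below $\Gamma_N$. The vacuum evolution of Appendix~\ref{app:D} therefore applies.

$\bullet$ {\bf Asymmetry at freeze-out.} While inverse decays are active, they damp the off-diagonal part of $\rho$ at a rate proportional to $|h|^2$ and source it in proportion to $K_{12}$. That part is thus at most of order $|K_{12}|/|h|^2$, which Eq.~(\ref{K12}) puts below $10^{-9}$. It is converted into an $N$-$\bar N$ asymmetry at a rate no larger than $\Delta m$, and $\Delta m\lesssim3H$ at freeze-out. The early asymmetry is then of order $10^{-9}$ per particle or less. This is at most a few percent of $\epsilon_B$ at point I, and much less at points II and III.

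\end{document}
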